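\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Short proofs of localization]{Short proofs of localization for directed polymers and Gaussian disordered systems}
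\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bates and Chatterjee proved that the endpoint distribution of a directed polymer is asymptotically purely atomic, and geometrically localized with positive density, exactly in the low temperature phase. Their argument studies a Markov chain on a compactified space of measures. We prove both theorems directly, for every reference walk and under a slightly weaker moment assumption. The main step is one application of Jensen's inequality over a long block of time. We also give a short proof of their localization theorem for Gaussian disordered systems, with polynomial bounds and without a sign condition on the correlations.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk whose paths are reweighted by a space-time random potential. The model goes back to Huse and Henley \cite{HH} and to Imbrie and Spencer \cite{IS}. At low temperature the potential overcomes the tendency of the walk to spread out, and a few sites capture its endpoint. The dissertation of Bates \cite{thesis}, which incorporates \cite{BC1,Bates,BC2}, makes this picture precise in great generality. The purpose of this paper is to give elementary proofs of its main localization theorems. In brief:

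\begin{itemize}
\item At low temperature, atoms carry all the mass of the endpoint distribution \cite[Theorem 2.2.1]{thesis}. This is our principal subject. We deduce it from a single inequality, Proposition \ref{key}.
\item For a positive fraction of times, nearly all of that mass lies in a set of bounded diameter \cite[Theorem 2.2.2]{thesis}. We obtain this by making the environment favorable near one atom.
\item A Gaussian Gibbs measure at low temperature is nearly covered by boundedly many balls \cite[Theorem 3.1.3]{thesis}. We obtain this from one small rotation of the Hamiltonian.
\end{itemize}

The proofs use only textbook probability. No result about polymers or spin glasses is assumed.

\subsection{The model of directed polymers in random environment}

Fix $d\geq1$. Under $P$, with expectation $E$, let $(\sigma_i)_{i\geq0}$ be a random walk on $\Z^d$ with $\sigma_0=0$ and i.i.d.\ increments satisfying
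\begin{equation}\label{walk}
q\coloneqq\max_{x\in\Z^d}P(\sigma_1=x)<1.
\end{equation}
Under $\P$, with expectation $\E$, let $(\omega(i,x):i\geq1,\,x\in\Z^d)$ be i.i.d.\ non-constant random variables, called the \textit{environment}. Let $\FF_n$ be generated by those with $i\leq n$, and put $\lambda(t)\coloneqq\log\E\,\e^{t\omega(1,0)}$. We fix an inverse temperature $\beta\geq0$ such that
\begin{equation}\label{moment}
\lambda(\beta)<\infty\quad\text{and}\quad\lambda(-\beta)<\infty.
\end{equation}
(In \cite{thesis} this is required at some value larger than $\beta$.) With $H_n(\sigma)\coloneqq\sum_{i=1}^n\omega(i,\sigma_i)$, the \textit{partition function} and the \textit{endpoint distribution} are
\[
Z_n\coloneqq E\big(\e^{\beta H_n(\sigma)}\big),\qquad
f_n(x)\coloneqq Z_n^{-1}E\big(\e^{\beta H_n(\sigma)};\,\sigma_n=x\big).
\]
The limiting \textit{free energy} $p(\beta)\coloneqq\lim_n n^{-1}\E\log Z_n$ exists and is at most $\lambda(\beta)$; see \eqref{fekete}. The \textit{low temperature phase} is defined by $p(\beta)<\lambda(\beta)$.

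Let $\PP$ be the set of probability mass functions on $\Z^d$. For $f\in\PP$, write $f(D)\coloneqq\sum_{x\in D}f(x)$ and $\|f\|_\infty\coloneqq\max_xf(x)$. The mass of the \textit{$\eps$-atoms} of $f$ is
\[
a_\eps(f)\coloneqq\sum_{x:\,f(x)>\eps}f(x).
\]
Finally, let $\GG_{\delta,K}$ consist of those $f\in\PP$ with $f(D)>1-\delta$ for some $D\subset\Z^d$ of $\ell^1$-diameter at most $K$.

\subsection{Results}

The first two theorems are due to Bates and Chatterjee \cite{BC1} for simple random walk, and to Bates \cite{Bates} for general walks.

\begin{thm}[Asymptotic pure atomicity]\label{apa}
Assume \eqref{walk} and \eqref{moment}.
\begin{itemize}
\item[(a)] If $p(\beta)<\lambda(\beta)$, then every positive sequence $\eps_i\to0$ satisfies
\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}a_{\eps_i}(f_i)=1\quad\mathrm{a.s.}
\]
\item[(b)] If $p(\beta)=\lambda(\beta)$, then for some deterministic positive sequence $\eps_i\to0$, the same limit is almost surely $0$.
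\end{itemize}
\end{thm}

\begin{thm}[Geometric localization]\label{geo}
Assume \eqref{walk} and \eqref{moment}, and let $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] If $p(\beta)<\lambda(\beta)$, then there are deterministic $K<\infty$ and $\theta>0$, depending only on $\delta$, $\beta$, $d$, and the laws of the environment and the walk,\footnote{The walk is regarded as fixed in \cite{thesis} and is not listed there. Dependence on it is unavoidable, because multiplying every step by $N$ multiplies all distances by $N$.} such that
\[
\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\one_{\{f_i\in\GG_{\delta,K}\}}\geq\theta\quad\mathrm{a.s.}
\]
\item[(b)] If $p(\beta)=\lambda(\beta)$, then for every $K$ these averages tend to $0$ almost surely.
\end{itemize}
\end{thm}

The Gaussian result needs its own notation and is stated as Theorem \ref{gauss}. We do not treat the variational formula \cite[Theorem 2.7.7]{thesis}, which is a statement about the compactification that we avoid, nor the independent topics of \cite[Chapters 4 and 5]{thesis}.

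\subsection{An overview of known results}

For simple random walk, Carmona and Hu \cite{CH} and Comets, Shiga, and Yoshida \cite{CSY} showed that low temperature is equivalent to the Ces\`aro averages of $\|f_i\|_\infty$ staying away from zero. Thus atoms carry \textit{some} of the mass. Part (b) of each theorem above is essentially the high temperature half of this equivalence. Vargas \cite{Vargas} introduced asymptotic pure atomicity and proved it, with convergence in probability, for environments with $\lambda(\beta)=\infty$.

For $\lambda(\beta)<\infty$, every earlier proof known to us follows the program of \cite{BC1}. It begins with a translation-invariant compactification of $\PP$, modeled on that of Mukherjee and Varadhan \cite{MV}. One extends the Markov chain $(f_i)$ to this space and proves that its kernel is continuous. One then shows that the empirical measures of the chain approach the minimizers of a variational problem over stationary laws, and studies those minimizers. This occupies Sections 2.4 and 2.6--2.10 of \cite{thesis}. The program was carried out in continuous settings by Bakhtin and Seo \cite{BS} and by Br\"oker and Mukherjee \cite{BM}. None of these steps appears below.

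\subsection{Proof sketch}

Let $\gamma=\lambda(\beta)-p(\beta)$, and measure the growth of $\log Z_n$ by its loss against the annealed rate $\lambda(\beta)$. On average over time, the polymer loses $m\gamma$ in $m$ steps. Mass started from a single site loses an amount $\ell_m$ in expectation, and $\ell_m/m\to\gamma$. Thinly spread mass averages over the environment and loses almost nothing. By convexity, a distribution whose atoms have total mass $a$ loses at most about $a\ell_m$. So the time average of $a$ is at least about $m\gamma/\ell_m$, which tends to $1$ if $\gamma>0$.

This argument has two close antecedents. Vargas \cite{Vargas} bounds the one-step increments of $\log Z_n$ in terms of the atoms and applies the martingale law of large numbers; ours is a version of his argument with $m$ steps. Jensen's inequality over many steps is used in \cite{BC1} and \cite[Lemma 2.7.8]{thesis} to prove half of the variational formula. An intermediate line in the proof of that lemma is the analog of Proposition \ref{key} on the compactified space, but the gain from the diffuse mass is discarded in the next line. Our observation is that this gain can be had on $\PP$ itself, and that it proves the theorem.

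\section{Free energy over blocks of time}\label{sec_free}

Set $\xi(i,x)\coloneqq\e^{\beta\omega(i,x)-\lambda(\beta)}$, and let $\xi$ denote a generic copy. Then $\E\xi=1$, and $b\coloneqq\E\xi^{-1}$ is finite by \eqref{moment}. For $f\in\PP$, let $P_f$ and $E_f$ refer to the walk with $\sigma_0$ distributed as $f$. Define
\[
W_m(f;D)\coloneqq E_f\bigg(\prod_{j=1}^m\xi(j,\sigma_j);\,\sigma_m\in D\bigg),\qquad
W_m(f)\coloneqq W_m(f;\Z^d),
\]
and abbreviate $W_m\coloneqq W_m(\one_{\{0\}})=Z_m\e^{-m\lambda(\beta)}$. We have $\E W_m(f)=1$, and $\E[W_m(f)^{-1}]\leq b^m$ by Jensen's inequality. Since $|x|\leq|2\sinh(x/2)|$,
\begin{equation}\label{logbound}
\log^2t\leq\frac{(t-1)^2}{t}=t+\frac1t-2,\qquad t>0.
\end{equation}
It follows that
\begin{equation}\label{L2}
\E\log^2W_m(f)\leq b^m\quad\text{for all }f\in\PP.
\end{equation}

Our main object is the expected \textit{loss}
\[
L_m(f)\coloneqq-\E\log W_m(f),\qquad \ell_m\coloneqq-\E\log W_m.
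\]
Jensen's inequality gives $L_m\geq0$. As $W_m(f)$ is linear in $f$, it also gives
\begin{equation}\label{convex}
L_m\Big(\sum_kc_kg_k\Big)\leq\sum_kc_kL_m(g_k)
\end{equation}
for any countable convex combination of $g_k\in\PP$; here \eqref{L2} allows us to exchange sum and expectation. Every point mass has loss $\ell_m$ by translation invariance, so $L_m\leq\ell_m$ on $\PP$.

By the Markov property of the walk,
\begin{equation}\label{markov}
\frac{W_{i+m}}{W_i}=W_m'(f_i),\qquad f_{i+m}(D)=\frac{W'_m(f_i;D)}{W'_m(f_i)},
\end{equation}
where the prime indicates that $\xi(j,x)$ is replaced by $\xi(i+j,x)$. These variables are independent of $\FF_i$, and so
\begin{equation}\label{condloss}
\E\big[\log W_i-\log W_{i+m}\,\big|\,\FF_i\big]=L_m(f_i).
\end{equation}
Taking expectations gives $\ell_{i+m}-\ell_i\leq\ell_m$. By Fekete's lemma, the following limit exists:
\begin{equation}\label{fekete}
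\gamma\coloneqq\lim_{m\to\infty}\frac{\ell_m}{m}=\lambda(\beta)-p(\beta)\geq0.
\end{equation}

We need the almost sure convergence of the free energy in the following form.

\begin{prop}\label{rate}
For every $m\geq1$, we have $\frac1n\sum_{i=0}^{n-1}L_m(f_i)\to m\gamma$ almost surely.
\end{prop}

The proof is standard (compare \cite{CSY,LW}) and is included for completeness. It uses a lemma that will be needed again in Section \ref{sec_geo}.

\begin{lemma}\label{lln}
Fix $m\geq1$. If $X_i$ is $\FF_{i+m}$-measurable for each $i\geq0$, and $\sup_i\E X_i^2<\infty$, then
\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\big(X_i-\E[X_i\,|\,\FF_i]\big)=0\quad\mathrm{a.s.}
\]
\end{lemma}

\begin{proof}
Along each residue class modulo $m$, the summands form an $L^2$-bounded martingale difference sequence $(D_k)_{k\geq1}$. The series $\sum_kD_k/k$ therefore converges almost surely. Apply Kronecker's lemma and add up the $m$ classes.
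\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} says that if $X$ is a square-integrable function of $n$ independent inputs, and $X^{(j)}$ is a square-integrable function of all but the $j^{\text{th}}$, then $\Var X\leq\sum_j\E(X-X^{(j)})^2$. Take the inputs to be the time slices $\xi(j,\cdot)$, and let $W_n^{(j)}$ be $W_n$ with the factor $\xi(j,\sigma_j)$ deleted. The ratio $W_n/W_n^{(j)}$ is a convex combination of the variables $\xi(j,x)$, with coefficients independent of them. So it has mean $1$, and its reciprocal has mean at most $b$. By \eqref{logbound},
\[
\Var(\log W_n)\leq\sum_{j=1}^n\E\log^2\frac{W_n}{W_n^{(j)}}\leq bn.
\]
By Chebyshev's inequality, Borel--Cantelli, and \eqref{fekete}, for each fixed $r$ we have $n^{-1}\log W_{n+r}\to-\gamma$ almost surely as $n\to\infty$ through the perfect squares. Along the squares, therefore,
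\[
\frac1n\sum_{i=0}^{n-1}(\log W_i-\log W_{i+m})=\frac1n\sum_{r=0}^{m-1}(\log W_r-\log W_{n+r})\to m\gamma\quad\mathrm{a.s.}
\]
The summands on the left are bounded in $L^2$ by \eqref{L2} and \eqref{markov}. So Lemma \ref{lln} and \eqref{condloss} give the claim along the squares. Since $L_m\geq0$ and the ratio of consecutive squares tends to $1$, it holds along all integers.
\end{proof}

\section{Asymptotic pure atomicity}\label{sec_apa}

\subsection{The loss is controlled by the atoms}

The next inequality is the heart of the paper.

\begin{prop}\label{key}
For every $m\geq1$ there is $C_m\in(0,\infty)$ such that
\[
L_m(f)\leq\ell_m\,a_\eps(f)+1+C_m\sqrt\eps\qquad\text{for all }f\in\PP,\ \eps>0.
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{diffuse}
L_m(g)\leq1+C_m\|g\|_\infty^{1/2}\qquad\text{for all }g\in\PP.
\end{equation}
Choose $T\geq1$ so large that $c\coloneqq(\E[\xi\wedge T])^m\geq1/\e$. Let $V\leq W_m(g)$ be defined like $W_m(g)$, with each $\xi(j,x)$ replaced by $\xi(j,x)\wedge T$. Then $\E V=c$, and $\E V^{-1}\leq(1+b)^m$ by Jensen's inequality. The truncated weights of two paths are at most $T^m$, and are independent unless the paths meet. Since $P_g(\sigma_j=x)=E\,g(x-\sigma_j)\leq\|g\|_\infty$ for every $x$, we get
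\[
\Var V\leq T^{2m}\sum_{j=1}^mP_g^{\otimes2}(\sigma_j=\sigma'_j)\leq mT^{2m}\|g\|_\infty.
\]
Now \eqref{logbound} and Cauchy--Schwarz yield \eqref{diffuse}:
\[
L_m(g)\leq-\E\log V\leq1+\E\Big|\log\frac Vc\Big|\leq1+\E\frac{|V-c|}{\sqrt{cV}}\leq1+\sqrt{\e\Var(V)\,\E V^{-1}}.
\]

Given $f$, let $r\coloneqq1-a_\eps(f)$. If $r=0$, the claim follows from $L_m\leq\ell_m$. Otherwise write
\[
f=\sum_{x:\,f(x)>\eps}f(x)\one_{\{x\}}+rg,\qquad\text{where }g\in\PP\text{ and }\|g\|_\infty\leq\eps/r.
\]
By \eqref{convex} and \eqref{diffuse}, $L_m(f)\leq\ell_ma_\eps(f)+r+C_m\sqrt{r\eps}$, and $r\leq1$.
\end{proof}

\subsection{Proof of asymptotic pure atomicity at low temperature}

\begin{proof}[Proof of Theorem \ref{apa}(a)]
Apply Proposition \ref{key} to $f_i$ and $\eps_i$, average over $i<n$, and use Proposition \ref{rate}. For every $m$ and every bounded positive sequence $(\eps_i)$, this gives
\begin{equation}\label{master}
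\ell_m\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}a_{\eps_i}(f_i)\geq m\gamma-1-C_m\limsup_{i\to\infty}\sqrt{\eps_i}\quad\mathrm{a.s.}
\end{equation}
If $\eps_i\to0$, the last term vanishes. Since $\gamma>0$, \eqref{fekete} shows that $(m\gamma-1)/\ell_m\to1$ as $m\to\infty$. As $a_{\eps_i}\leq1$, the proof is complete.
\end{proof}

\subsection{The high temperature phase}

Both high temperature statements come from the following fact, which for simple random walk is in \cite{CSY}.

\begin{lemma}\label{high}
If $\gamma=0$, then $S_n\coloneqq\frac1n\sum_{i=0}^{n-1}\|f_i\|_\infty\to0$ almost surely.
\end{lemma}

\begin{proof}
Suppose $\beta>0$, so that $\xi$ is non-constant. The function $\phi(t)\coloneqq-\E\log(1-t+t\xi)$ on $[0,1]$ is convex and vanishes at $0$. It is positive elsewhere by strict concavity of the logarithm, and hence increasing. For any $f\in\PP$, some site $y$ has $t\coloneqq P_f(\sigma_1=y)\geq q\|f\|_\infty$. Given $\xi(1,y)$, the mean of $W_1(f)$ is $1-t+t\xi(1,y)$. The conditional Jensen inequality thus gives $L_1(f)\geq\phi(t)\geq\phi(q\|f\|_\infty)$. By convexity and Proposition \ref{rate},
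\[
\phi(qS_n)\leq\frac1n\sum_{i=0}^{n-1}L_1(f_i)\to0\quad\mathrm{a.s.},
\]
which forces $S_n\to0$.

If $\beta=0$, then $f_i$ is the law of $\sigma_i$. The characteristic function $\psi$ of $\sigma_1$ satisfies $|\psi|<1$ almost everywhere by \eqref{walk}, so $\|f_i\|_\infty\leq(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\psi|^i\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apa}(b)]
By Lemma \ref{high}, there are integers $0=N_0<N_1<\cdots$ such that $\P(\sup_{n\geq N_k}S_n>4^{-k})\leq2^{-k}$ for all $k\geq1$. Set $\eps_i\coloneqq2^{-k}$ for $N_k\leq i<N_{k+1}$. By Borel--Cantelli, almost surely $S_n\leq\eps_n^2$ for all large $n$. Since $a_\eps(f)\leq\one_{\{\|f\|_\infty>\eps\}}\leq\|f\|_\infty/\eps$ and $(\eps_i)$ is non-increasing, for such $n$ we have
\[
\frac1n\sum_{i=0}^{n-1}a_{\eps_i}(f_i)\leq\frac{S_n}{\eps_n}\leq\eps_n.\qedhere
\]
\end{proof}

\section{Geometric localization}\label{sec_geo}

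With probability bounded away from zero, a single atom grows into a bounded region holding nearly all the mass, no matter where the rest of the mass lies. The proof is a local modification argument of the kind familiar from percolation.

\begin{lemma}\label{takeover}
Assume $\beta>0$, and let $\eps,\delta>0$. There are $m\geq1$, $K<\infty$, and $c>0$ such that for all $i\geq0$,
\[
\P(f_{i+m}\in\GG_{\delta,K}\,|\,\FF_i)\geq c\,\one_{\{\|f_i\|_\infty>\eps\}}\quad\mathrm{a.s.}
\]
\end{lemma}

\begin{proof}
Since $\xi$ is non-constant with mean $1$, there is $s>1$ with $\P(\xi\geq s)>0$. Choose $m$ with $\eps\delta s^m>8$, and then a finite set $\Lambda\subset\Z^d$ with $P(\sigma_1,\dots,\sigma_m\in\Lambda)\geq1/2$. The event
\[
G\coloneqq\{\xi(j,x)\geq s\text{ for all }1\leq j\leq m,\ x\in\Lambda\}
\]
has positive probability. Finally, choose a finite set $D\subset\Z^d$ so large that
\begin{equation}\label{Dchoice}
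\sum_{j=1}^m\sum_{x\in\Lambda}P(x+\sigma_{m-j}\notin D)\leq\P(G),
\end{equation}
and let $K$ be its diameter.

Consider any $f\in\PP$ with $f(0)>\eps$. On $G$ we have $W_m(f)\geq\eps s^m/2$. Let $U\coloneqq W_m(f;\Z^d\setminus D)$. For a fixed path, $\E[\one_G\prod_{j=1}^m\xi(j,\sigma_j)]$ equals $\P(G)$ if $\sigma_1,\dots,\sigma_m$ all avoid $\Lambda$, and is at most $1$ in any case. Hence by \eqref{Dchoice},
\[
\E[U\one_G]\leq\P(G)+P_f(\sigma_m\notin D,\ \sigma_j\in\Lambda\text{ for some }1\leq j\leq m)\leq2\P(G).
\]
By Markov's inequality, $G\cap\{U\leq4\}$ has probability at least $c\coloneqq\P(G)/2$. On this event, $U/W_m(f)\leq8/(\eps s^m)<\delta$. By translation invariance, the same probability bound holds when $f(x)>\eps$, with $x+D$ in place of $D$. The claim now follows from \eqref{markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
For (a), note that $\gamma>0$ implies $\beta>0$. Choose $k$ with $k\gamma-2\geq\ell_k/2>0$, and put $\eps\coloneqq C_k^{-2}$. Applying \eqref{master} with block length $k$ and the constant sequence $\eps$, we find
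\[
\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\one_{\{\|f_i\|_\infty>\eps\}}\geq\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}a_\eps(f_i)\geq\frac12\quad\mathrm{a.s.}
\]
Take $m$, $K$, $c$ from Lemma \ref{takeover}. Then Lemma \ref{lln} with $X_i=\one_{\{f_{i+m}\in\GG_{\delta,K}\}}$ proves (a) with $\theta=c/2$.

For (b), a set of diameter at most $K$ has at most $(K+1)^d$ points. So every $f\in\GG_{\delta,K}$ has $\|f\|_\infty\geq(1-\delta)(K+1)^{-d}$, and Lemma \ref{high} applies.
\end{proof}

\section{Localization in Gaussian disordered systems}\label{sec_gauss}

The principle behind Theorem \ref{apa} is that diffuse mass responds to fresh disorder at the annealed rate, which at low temperature is faster than the whole system can grow. The same principle applies to Gaussian systems with no time direction. This section is logically independent of the previous ones.

\subsection{Model and result}

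For each $n$, let $(\Sigma_n,P_n)$ be a probability space, and let $H_n$ be a jointly measurable centered Gaussian field on $\Sigma_n$ with $\Var H_n(\sigma)=n$ for all $\sigma$. Define
\[
Z_n(\beta)\coloneqq\int\e^{\beta H_n}\,\dd P_n,\qquad
\dd\mu_n^\beta\coloneqq\frac{\e^{\beta H_n}}{Z_n(\beta)}\,\dd P_n,\qquad
\RR(\sigma,\sigma')\coloneqq\frac{\Cov(H_n(\sigma),H_n(\sigma'))}{n},
\]
and $\BB(\sigma,\delta)\coloneqq\{\sigma':\RR(\sigma,\sigma')\geq\delta\}$. We assume that for a deterministic real function $p$,
\begin{equation}\label{limit}
n^{-1}\log Z_n(\beta)\to p(\beta)\quad\text{in probability, for every }\beta\geq0.
\end{equation}
Then $p$ is convex with $p(0)=0$. It is nonnegative, because $\log Z_n(\beta)\geq\beta\int H_n\,\dd P_n$ and this integral has second moment at most $n$. So the right derivative $p'_+$ is nonnegative.

\begin{thm}\label{gauss}
Assume \eqref{limit} and $p'_+(\beta)<\beta$. For every $\eps\in(0,1)$ there are $k\geq1$ and $\delta>0$ with the following property. For all large $n$, with probability at least $1-\eps$, some $k$ balls $\BB(\sigma^1,\delta),\dots,\BB(\sigma^k,\delta)$ together have $\mu_n^\beta$-measure at least $1-\eps$.
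\end{thm}

This is \cite[Theorem 1.3]{BC2} and \cite[Theorem 3.1.3]{thesis}, where it is also assumed that $p$ is differentiable at $\beta$ and that $\RR\geq-o(1)$ uniformly. (The series representation assumed there provides a jointly measurable version of $H_n$.) That proof first controls the mean overlap by a spectral estimate for the Ornstein--Uhlenbeck flow, and then iterates a sequence of further perturbations. We keep from it the idea of a small perturbation preserving the law of $H_n$, the variance computation \eqref{variance} (compare \cite[Lemma 3.4.5]{thesis}), and the random choice of centers. What is new is that one perturbation suffices.

For lattice polymers with non-Gaussian disorder, path localization was proved by Chatterjee \cite{Chatterjee} for a class of bounded environments at large $\beta$. Li, Sun, Wei, and Zhang \cite{LSWZ} recently extended it to general environments throughout strong disorder, by reweighting paths and analyzing the disorder at single sites. They too need only the right derivative of $p$.

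From now on we write $H=H_n$ and $\mu=\mu_n^\beta$. Let $\RR^+\coloneqq\max(\RR,0)$, and define the diffuse set
\[
\DD_\delta\coloneqq\Big\{\sigma\in\Sigma_n:\int\RR^+(\sigma,\sigma')\,\mu(\dd\sigma')\leq\delta\Big\}.
\]

\begin{prop}\label{poly}
Under the hypotheses of Theorem \ref{gauss}, put $\kappa\coloneqq1-p'_+(\beta)/\beta\in(0,1]$. Then
\[
\limsup_{n\to\infty}\E\,\mu(\DD_\delta)\leq2\delta^{\kappa^2/10}\quad\text{for all }\delta\in(0,1).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{gauss}]
If $\sigma\notin\DD_{2\delta}$, then $\mu(\BB(\sigma,\delta))>\delta$, because $\RR^+\leq\delta+\one_{\{\RR\geq\delta\}}$. So if $\sigma^1,\dots,\sigma^k$ are drawn independently from $\mu$, the expected mass not covered by their balls is at most $\mu(\DD_{2\delta})+\e^{-k\delta}$. Some choice of centers does at least this well. Take $\delta$ with $2(2\delta)^{\kappa^2/10}=\eps^2/4$, and $k\coloneqq\lceil\delta^{-1}\log(2/\eps)\rceil$. Then $\e^{-k\delta}\leq\eps/2$, while Proposition \ref{poly} and Markov's inequality give $\P(\mu(\DD_{2\delta})>\eps/2)\leq\eps$ for all large $n$.
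\end{proof}

\subsection{Proof of Proposition \ref{poly}}

Let $\widetilde H$ be an independent copy of $H$, and set
\[
H^t\coloneqq H\cos t+\widetilde H\sin t,\qquad Z^t\coloneqq\int\e^{\beta H^t}\,\dd P_n.
\]
The following lemma is the argument of Maurey and Pisier for Gaussian concentration \cite{Pisier}, stopped at a small angle.

\begin{lemma}\label{rotate}
For all $s,\alpha>0$, we have $\E[(Z^\alpha/Z^0)^s]\leq\exp(s^2\alpha^2\beta^2n/2)$.
\end{lemma}

\begin{proof}
Let $\mu^t$ be the Gibbs measure of $H^t$. The field $\dot H^t\coloneqq\widetilde H\cos t-H\sin t$ is a copy of $H$ independent of $H^t$. Almost surely $\int\e^{c(|H|+|\widetilde H|)}\,\dd P_n<\infty$ for every $c$, so we may differentiate under the integral to get $\frac{\dd}{\dd t}\log Z^t=\beta\int\dot H^t\,\dd\mu^t$. By Jensen's inequality,
\[
\Big(\frac{Z^\alpha}{Z^0}\Big)^s=\exp\Big(\frac1\alpha\int_0^\alpha\!\!\int s\alpha\beta\dot H^t\,\dd\mu^t\,\dd t\Big)\leq\frac1\alpha\int_0^\alpha\!\!\int\e^{s\alpha\beta\dot H^t}\,\dd\mu^t\,\dd t.
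\]
For each $t$, the inner integral on the right has conditional mean $\exp(s^2\alpha^2\beta^2n/2)$ given $H^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Fix $u\in(p'_+(\beta),\beta)$, and then $h>0$ with $p(\beta+h)-p(\beta)<uh$. By \eqref{limit},
\[
\mu(H>un)\leq\e^{-uhn}\frac{Z_n(\beta+h)}{Z_n(\beta)}\to0\quad\text{in probability}.
\]
So it suffices to bound $\E\,\mu(A)$, where $A\coloneqq\DD_\delta\cap\{H\leq un\}$.

Fix $v>0$, and define $\alpha>0$ by $\alpha^2\beta^2n=v$. Then $v_n\coloneqq\beta^2n\sin^2\alpha$ is at most $v$ and tends to $v$. Consider
\[
Y\coloneqq\int_A\exp\big(\beta\widetilde H\sin\alpha-v_n/2\big)\,\dd\mu.
\]
Given $H$, the mean of $Y$ is $\mu(A)$. Since $\e^{v_nr}-1\leq\e^v\max(r,0)$ for $r\leq1$, and $A\subset\DD_\delta$,
\begin{equation}\label{variance}
\Var(Y\,|\,H)=\int_A\int_A\big(\e^{v_n\RR(\sigma,\sigma')}-1\big)\,\mu(\dd\sigma')\,\mu(\dd\sigma)\leq\e^v\delta.
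\end{equation}
On the other hand, on $A$ we have $\beta(1-\cos\alpha)H\leq\beta\alpha^2un/2=uv/(2\beta)$. With $s\coloneqq(1-u/\beta)/2\in(0,1)$, it follows that
\[
\frac{Z^\alpha}{Z^0}=\int\exp\big(\beta\widetilde H\sin\alpha-\beta(1-\cos\alpha)H\big)\,\dd\mu\geq\e^{v_n/2-uv/(2\beta)}\,Y=\e^{sv+o(1)}\,Y,
\]
where the $o(1)$ is deterministic. So Lemma \ref{rotate} gives $\E Y^s\leq\e^{-s^2v/2+o(1)}$. Because
\[
\mu(A)\leq|Y-\mu(A)|+\min(Y,1)\leq|Y-\mu(A)|+Y^s,
\]
we conclude from \eqref{variance} that
\[
\limsup_{n\to\infty}\E\,\mu(\DD_\delta)\leq\sqrt{\e^v\delta}+\e^{-s^2v/2}.
\]
Let $u\searrow p'_+(\beta)$, so that $s\to\kappa/2$, and take $\e^v=\delta^{-4/5}$. The bound becomes $\delta^{1/10}+\delta^{\kappa^2/10}\leq2\delta^{\kappa^2/10}$.
\end{proof}

\begin{remark}
Suppose, as in \cite{thesis}, that $\RR\geq-o(1)$ uniformly, so that $\RR^+\leq\RR+\delta$ for large $n$. Then $\{\sigma:\int\RR(\sigma,\cdot)\,\dd\mu\leq\delta\}$ is contained in $\DD_{2\delta}$. Also, $\iint\RR\,\dd\mu\,\dd\mu\leq\delta$ implies $\mu(\DD_{4\delta})\geq1/2$ by Markov's inequality. Thus Proposition \ref{poly} also yields \cite[Theorems 3.1.4 and 3.1.5]{thesis}, with $\delta$ polynomial in $\eps$. A good quantitative bound is requested in Problem 3 of \cite[Section 3.8]{thesis}. Problem 5 there asks for the removal of the sign condition. Theorem \ref{gauss} does this for the covering statement; for the other two statements we do it only with $\RR^+$ in place of $\RR$.
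\end{remark}

\section{Open problems}

\begin{enumerate}
\item Can $\theta$ in Theorem \ref{geo}(a) be taken close to $1$, as asked in \cite[Section 2.11]{thesis}? Lemma \ref{takeover} relies on a rare event and gives no information about this.
\item Does $a_{\eps_n}(f_n)\to1$ in probability at low temperature, without Ces\`aro averaging? By \eqref{condloss} and Proposition \ref{key}, it would suffice to show that $\ell_{n+1}-\ell_n$ converges.
\item What is the best exponent of $\delta$ in Proposition \ref{poly}? We have not tried to optimize it.
\end{enumerate}

\end{document}
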